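\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\per}{{\rm per}}

\begin{document}

\title[Instability and uniqueness of the peaked wave: a short proof]{\bf A short proof of linear instability and uniqueness of the peaked periodic wave in the reduced Ostrovsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geyer and Pelinovsky proved that the parabolic wave of the reduced Ostrovsky equation is the only peaked periodic wave with one minimum per period, and that it is linearly unstable. We give a short proof of both statements. The instability follows from one identity: once the translational mode is removed, the linearized flow multiplies a positive quadratic functional by exactly $e^{\pi t/3}$. As a result, every admissible perturbation other than a translation grows at the sharp rate. The uniqueness proof uses neither symmetry nor monotonicity, and it lists all peaked periodic waves.
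\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the reduced Ostrovsky equation \cite{Ostrov}
\begin{equation}
\label{redOst}
u_t + u u_x = \partial_x^{-1} u
\end{equation}
for real $2\pi$-periodic functions of zero mean. We write $\dot L^2_\per$ and $\dot H^s_\per$ for the zero-mean subspaces of the periodic Lebesgue and Sobolev spaces, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(-\pi,\pi)$. The operator $\partial_x^{-1}$ gives the periodic primitive of zero mean. By Fourier series, it is skew-symmetric on $\dot L^2_\per$ and $\|\partial_x^{-1}v\|\le\|v\|$.

The smooth periodic travelling waves of \eqref{redOst} are spectrally stable to perturbations of the same period \cite{GP17,HSS}. Their family ends at a wave with corners, already known to Ostrovsky. Its profile and speed are
\begin{equation}
\label{peaked}
U_*(z)=\frac{3z^2-\pi^2}{18},\quad z\in[-\pi,\pi],\qquad c_*=\frac{\pi^2}{9},
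\end{equation}
with $U_*$ extended periodically.

Uniqueness and linear instability of this wave were established by Geyer and Pelinovsky \cite{GP19}. For uniqueness, they reduce to even profiles and examine, case by case, how a profile can meet the level $U=c$. For instability, they drop the nonlocal term from the linearized equation, solve the remaining equation along characteristics, and restore the nonlocal term as a source. The source is controlled for initial data whose $L^1$ norm is much smaller than their $L^2$ norm. Later they showed in \cite{GP20} that the spectrum of the linearized operator is the strip $|{\rm Re}\,\lambda|\le\pi/6$. This second route to instability combines resolvent estimates for the truncated operator, a study of the point spectrum, and a theorem on compact perturbations. Bruell and Dhara \cite{BD} proved Lipschitz regularity of highest waves for a class of nonlocal equations containing \eqref{redOst}.

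Our purpose is to prove the main theorem of \cite{GP19} by a few direct computations. The terms in the statement are explained in Definitions \ref{def-wave} and \ref{def-stability}.

\begin{theorem}
\label{main}
\begin{enumerate}
\item[]
\item {\bf Uniqueness:} Up to translation, $U_*$ with speed $c_*$ is the only peaked travelling wave of \eqref{redOst} with a single minimum per period. It is Lipschitz continuous, and it lies in $\dot H^s_\per$ exactly when $s<3/2$. Every continuous periodic travelling wave is Lipschitz, so there are no waves that are merely H\"older continuous.

\item {\bf Instability:} For each $v_0$ in
$$
X^1_\per:=\{v\in\dot L^2_\per:\ (c_*-U_*)v\in H^1_\per\},
$$
the linearized problem \eqref{lin} has a unique solution $v\in C(\R,X^1_\per)$. If $\langle U_*,v_0\rangle=0$ and $v_0$ is not a multiple of $U_*'$, then there is $C>0$ such that, for all $t\ge0$,
\begin{equation}
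\label{bounds}
C\|v_0\|e^{\pi t/6}\le\min_{\kappa\in\R}\|v(t)-\kappa U_*'\|\le\|v(t)\|\le\|v_0\|e^{\pi t/6}.
\end{equation}
In particular, the orbit of translates of $U_*$ is linearly unstable in $X^1_\per$.
\end{enumerate}
\end{theorem}

Part (1) rests on the remark that $\partial_z^{-1}U$ is the derivative of the square $\frac12(U-c)^2$, and so vanishes wherever $U=c$. This fixes the value of the first integral at once and leaves no cases to distinguish. The first integral, and the fact that its critical level gives the parabola, are in \cite{GP19}. Writing the equation in terms of $(U-c)^2$ is a device of \cite{EW,BD}.

Part (2) rests on the functional
\begin{equation}
\label{F}
F(v):=\|(\pi-z)v\|^2+6\|\partial_z^{-1}v\|^2 ,
\end{equation}
which satisfies $\frac{d}{dt}F=\frac{\pi}{3}F$ along solutions orthogonal to $U_*$ and $U_*'$. The nonlocal term is part of this identity and never has to be estimated. In \cite{GP19} the lower bound on $\|v(t)\|$ is obtained for specially chosen data, whereas \eqref{bounds} holds for all admissible data except the stationary ones.

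The idea of seeking closed differential equations for quadratic integrals near a peaked wave comes from the Camassa--Holm equation, where Natali and Pelinovsky \cite{NP} and Madiyeva and Pelinovsky \cite{MP} found exact growth laws for the $H^1$ norm of linearized perturbations. To our knowledge, the identity for \eqref{F} is new. The upper bound in \eqref{bounds} is proved as in \cite{GP19}. For well-posedness we combine the bounded perturbation argument of \cite{GP19} with a change of variables from \cite{GP20}. No result of these papers is assumed.

Part (1) is proved in Section \ref{sec-2} and part (2) in Section \ref{sec-3}. Section \ref{sec-4} comments on the origin of $F$.

\section{Peaked periodic waves}
\label{sec-2}

We substitute $u(x,t)=U(z)$, $z=x-ct$, into the weak form of \eqref{redOst}. As in \cite{GP19}, profiles are continuous.

\begin{definition}
\label{def-wave}
A \emph{travelling wave} with speed $c\in\R$ is a continuous function $U\in\dot L^2_\per$ such that
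\begin{equation}
\label{TW}
\tfrac12\left[(U-c)^2\right]'=\partial_z^{-1}U
\end{equation}
in the sense of distributions on $\R$. It is \emph{peaked} if $U\notin C^1(\R)$; this includes cusps. It has a \emph{single minimum per period} if some translate is non-increasing on $[-\pi,z_0]$ and non-decreasing on $[z_0,\pi]$ for some $z_0\in(-\pi,\pi)$.
\end{definition}

The profile \eqref{peaked} is a peaked travelling wave. Indeed, on $[-\pi,\pi]$,
$$
\tfrac12(U_*-c_*)^2=\frac{(\pi^2-z^2)^2}{72},\qquad \partial_z^{-1}U_*=\frac{z^3-\pi^2z}{18},
$$
the second function is the derivative of the first, and both have continuous periodic extensions. By scaling, $U_n(z):=n^{-2}U_*(nz)$ is a peaked travelling wave with speed $c_*/n^2$ for each integer $n\ge1$. There are no others.

\begin{lemma}
\label{lem-class}
Every peaked travelling wave is a translate of some $U_n$ and has speed $c_*/n^2$.
\end{lemma}

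\begin{proof}
Put $G:=\partial_z^{-1}U\in C^1(\R)$. By \eqref{TW}, the function $\frac12(U-c)^2$ is of class $C^2$ and has derivative $G$. Hence $U$ is of class $C^2$ on the open set $\Omega:=\{U\ne c\}$, and
\begin{equation}
\label{ode}
(U-c)U'=G\quad\text{on }\Omega .
\end{equation}
Each point outside $\Omega$ is a minimum point of $(U-c)^2$, so
\begin{equation}
\label{zero}
G=0\quad\text{outside }\Omega .
\end{equation}

Since $U$ is peaked, $\Omega$ is neither empty nor all of $\R$. By periodicity, its components are bounded. Let $I=(b-\ell,b+\ell)$ be one of them, and set
$$
K:=(U-c)^2(2U+c)-3G^2 .
$$
On $I$ we have $K'=6U\,[(U-c)U'-G]=0$, and $K$ vanishes at the ends of $I$ by \eqref{zero}. Thus $K=0$ on $I$, which by \eqref{ode} means
\begin{equation}
\label{level}
3(U')^2=2U+c .
\end{equation}
Differentiating \eqref{ode} now gives $(U-c)U''=U-(U')^2=\frac13(U-c)$. So $U''=\frac13$ and
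$$
U(z)=c+\tfrac16\left[(z-b)^2-\ell^2\right]\quad\text{on }I .
$$
Evaluating \eqref{level} at $z=b$ yields $c=\ell^2/9$.

Therefore $c>0$, and all components of $\Omega$ have the same length $2\ell=6\sqrt c$. No interval lies outside $\Omega$, since on it \eqref{zero} would give $c=U=G'=0$. Hence the components follow one another without gaps, and periodicity forces $\ell=\pi/n$ for an integer $n\ge1$. This gives $c=c_*/n^2$ and $U(z)=U_n(z-b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The wave $U_n$ has a single minimum per period only for $n=1$, so uniqueness follows from Lemma \ref{lem-class}. By the same lemma, a travelling wave is either of class $C^1$ or a translate of some $U_n$. In both cases it is Lipschitz. Finally,
$$
U_*(z)=\sum_{k\ge1}\frac{2(-1)^k}{3k^2}\cos kz,
$$
so $U_*\in\dot H^s_\per$ if and only if $\sum k^{2s-4}<\infty$, that is, $s<3/2$.
\end{proof}

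\begin{remark}
In \cite{GP19} the profile equation is written pointwise: \eqref{ode} is imposed at those $z\in(-\pi,\pi)$ where $U(z)\ne c$. Lemma \ref{lem-class} covers that formulation. If such a continuous profile has a single minimum per period and is not equal to $c$ on an interval, then $\{U=c\}$ is discrete. The continuous function $\frac12(U-c)^2$ then has derivative $G$ off a discrete set, hence everywhere, and \eqref{TW} holds.

The exclusion of intervals on which $U=c$ is implicit in \cite{GP19}, and it is needed in the pointwise formulation. For $c>0$, follow a solution of \eqref{ode} with $G'=U$ and $K<0$ from its minimum until it reaches $c$. Continue it by the constant $c$ until $G$ returns to zero, then reflect and rescale the period. The resulting profile satisfies the pointwise condition, but it does not solve \eqref{redOst}.
\end{remark}

\section{Linear instability of the parabolic wave}
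\label{sec-3}

From now on $z\in(-\pi,\pi)$, all integrals are over this interval, and
$$
a(z):=c_*-U_*(z)=\tfrac16(\pi^2-z^2),\qquad U_*'(z)=-a'(z)=\tfrac13z .
$$
In the frame moving with the wave, the linearization of \eqref{redOst} at $U_*$ is
\begin{equation}
\label{lin}
v_t=Av:=(av)'+\partial_z^{-1}v,\qquad v(0)=v_0 .
\end{equation}
The norm of $X^1_\per$ is $\|v\|+\|(av)'\|$, which is equivalent to the graph norm of $A$. We use the notion of stability from \cite[Definition 3]{GP19}.

\begin{definition}
\label{def-stability}
The wave $U_*$ is \emph{linearly stable} if, for each $v_0\in X^1_\per$ with $\langle U_*,v_0\rangle=0$, problem \eqref{lin} has a unique solution $v\in C(\R,X^1_\per)$ and this solution is bounded in $X^1_\per$ for $t>0$. If this fails, $U_*$ is \emph{linearly unstable}.
\end{definition}

\subsection{Well-posedness of the linearized evolution}

We need one textbook fact \cite[Theorem III.1.3 and Proposition II.6.2]{EN}. If $B$ generates a strongly continuous group on a Banach space $X$ and $M$ is bounded on $X$, then $B+M$, with domain $D(B)$, also generates such a group. For $v_0\in D(B)$, the problem $v_t=(B+M)v$, $v(0)=v_0$, then has exactly one solution in $C^1(\R,X)\cap C(\R,D(B))$.

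\begin{lemma}
\label{lem-wp}
For each $v_0\in X^1_\per$, problem \eqref{lin} has a unique solution $v\in C(\R,X^1_\per)$, and $v\in C^1(\R,\dot L^2_\per)$. Moreover, every $v\in X^1_\per$ satisfies
\begin{equation}
\label{bdry}
a(z)v(z)^2\to0\quad\text{as }z\to\pm\pi .
\end{equation}
\end{lemma}

\begin{proof}
Set $z=\pi\tanh(\pi y/6)$, so that $dz/dy=a$, and let $h(y):=a(z)^{1/2}v(z)$. The map $v\mapsto h$ is unitary from $L^2(-\pi,\pi)$ onto $L^2(\R)$, and
$$
\frac{dh}{dy}=a^{1/2}\left[(av)'-\tfrac12a'v\right].
$$
It therefore takes $D:=\{v\in L^2(-\pi,\pi):(av)'\in L^2(-\pi,\pi)\}$ onto $H^1(\R)$. Since $av^2=h^2$, the limit \eqref{bdry} holds on $D$. In particular $av$ vanishes at $\pm\pi$, and $X^1_\per=D\cap\dot L^2_\per$.

Extend $\partial_z^{-1}$ by zero on constants. In the variable $y$, the operator $A$ with domain $D$ is $d/dy$, the generator of translations on $L^2(\R)$, plus a bounded operator. So \eqref{lin} is uniquely solvable in $C^1(\R,L^2)\cap C(\R,D)$. The zero mean is preserved because $\int Av\,dz=0$ on $D$. Finally, any solution in $C(\R,X^1_\per)$ lies in $C^1(\R,L^2)$ by the equation, so it coincides with this one.
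\end{proof}

\subsection{Removal of the translational mode}

For $U_*$, equation \eqref{TW} reads
\begin{equation}
\label{TWstar}
aU_*'+\partial_z^{-1}U_*=0 .
\end{equation}
Thus $U_*'\in X^1_\per$, and differentiating gives $AU_*'=0$. The next lemma shows that the orthogonality conditions defining
$$
Y:=\{v\in X^1_\per:\ \langle U_*,v\rangle=\langle U_*',v\rangle=0\}
$$
persist in time.

\begin{lemma}
\label{lem-inv}
If $v_0\in Y$, then $v(t)\in Y$ for all $t\in\R$.
\end{lemma}

\begin{proof}
For a polynomial $f$ of zero mean, integration by parts gives
$$
\frac{d}{dt}\langle f,v\rangle=-\langle af'+\partial_z^{-1}f,\,v\rangle .
$$
For $f=U_*$ the right side vanishes by \eqref{TWstar}. For $f=U_*'$ we have $af'+\partial_z^{-1}f=\frac13c_*+\frac23U_*$, so the right side equals $-\frac23\langle U_*,v\rangle=0$.
\end{proof}

\subsection{Exact growth of the functional $F$}

Let $v$ solve \eqref{lin} and put $w:=\partial_z^{-1}v$. For any polynomial $p$,
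$$
2pv(av)'=(pav^2)'+(pa'-p'a)v^2,\qquad 2pvw=(pw^2)'-p'w^2 .
$$
We integrate and use \eqref{bdry} to obtain
\begin{equation}
\label{id1}
\frac{d}{dt}\int pv^2\,dz=\int(pa'-p'a)v^2\,dz-\int p'w^2\,dz+\big[pw^2\big]_{-\pi}^{\pi}.
\end{equation}
Next, $w_t=aw'+\partial_z^{-1}w$ up to a function of $t$ alone, and $w$ is orthogonal both to constants and to $\partial_z^{-1}w$. Hence
\begin{equation}
\label{id2}
\frac{d}{dt}\int w^2\,dz=\int a\,(w^2)'\,dz=\frac13\int zw^2\,dz .
\end{equation}

\begin{lemma}
\label{lem-F}
If $v_0\in Y$, then $F(v(t))=e^{\pi t/3}F(v_0)$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Since $w$ is periodic with zero mean, Lemma \ref{lem-inv} gives
$$
0=\int zv\,dz=2\pi w(\pm\pi).
$$
So the boundary term in \eqref{id1} vanishes. Take $p=(\pi-z)^2$, for which
$$
pa'-p'a=\tfrac13(\pi-z)^2\,[-z+(\pi+z)]=\tfrac{\pi}{3}\,p .
$$
Adding six times \eqref{id2} to \eqref{id1}, we find
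$$
\frac{d}{dt}F(v)=\frac{\pi}{3}\int pv^2\,dz+2\int(\pi-z)w^2\,dz+2\int zw^2\,dz=\frac{\pi}{3}F(v).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Existence and uniqueness are in Lemma \ref{lem-wp}. With $p=1$, identity \eqref{id1} gives
$$
\frac{d}{dt}\|v\|^2=-\frac13\int zv^2\,dz\le\frac{\pi}{3}\|v\|^2,
$$
and the upper bound in \eqref{bounds} follows.

For the lower bound, write $v_0=\kappa_0U_*'+\tilde v_0$ with $\langle U_*',\tilde v_0\rangle=0$. Since $\langle U_*,U_*'\rangle=0$, the hypotheses say that $\tilde v_0\in Y$ and $\tilde v_0\ne0$. In particular $F(\tilde v_0)>0$. As $AU_*'=0$, we have $v(t)=\kappa_0U_*'+\tilde v(t)$, where $\tilde v(t)\in Y$ is the solution with data $\tilde v_0$. The inequality $F(\tilde v)\le(4\pi^2+6)\|\tilde v\|^2$ and Lemma \ref{lem-F} give
$$
\min_{\kappa\in\R}\|v(t)-\kappa U_*'\|^2=\|\tilde v(t)\|^2\ge\frac{F(\tilde v_0)}{4\pi^2+6}\,e^{\pi t/3}.
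$$
This proves \eqref{bounds}. The hypotheses hold, for example, for $v_0=\sin z$. The norm of $X^1_\per$ dominates $\|\cdot\|$, so $U_*$ is linearly unstable.
\end{proof}

\begin{remark}
The same identities give the $L^2$ norm exactly. Let $v_0\in Y$ and set
$$
F_\pm(v):=\|(\pi\mp z)v\|^2+6\|w\|^2,\qquad E(v):=\int av^2\,dz-\|w\|^2 .
$$
Taking $p=(\pi+z)^2$ and $p=a$ in \eqref{id1} shows that $\frac{d}{dt}F_-=-\frac{\pi}{3}F_-$ and that the linearized energy $E$ is conserved. Since $4\pi^2\|v\|^2=F_++F_-+12E$,
$$
4\pi^2\|v(t)\|^2=F_+(v_0)\,e^{\pi t/3}+F_-(v_0)\,e^{-\pi t/3}+12E(v_0).
$$
If also $\int zv_0^2\,dz=0$, then $F_+(v_0)=F_-(v_0)\ge\pi^2\|v_0\|^2$, and so $\|v(t)\|\ge\|v_0\|\cosh(\pi t/6)$. Thus \eqref{bounds} holds with $C=\frac12$ for all even and all odd data in $Y$. This is the constant obtained in \cite{GP19} for the truncated equation.
\end{remark}

\section{Discussion}
\label{sec-4}

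Both parts of Theorem \ref{main} reduce to the fact that the peaked wave is a parabola. Because $a$ is quadratic, the map $p\mapsto pa'-p'a$ in \eqref{id1} preserves the polynomials of degree at most two. Its eigenvectors there are $(\pi-z)^2$, $a$ and $(\pi+z)^2$, with eigenvalues $\pi/3$, $0$ and $-\pi/3$. On $Y$, adding $3p''\|\partial_z^{-1}v\|^2$ to $\int pv^2\,dz$ accounts exactly for the nonlocal term. The three resulting functionals are $F_+$, $E$ and $F_-$. The added term is negative for the energy $E$ but positive for $F=F_+$, so the growth of $F$ forces the growth of the norm.

Like the theorem of \cite{GP19}, the instability result concerns the linearized flow only. We make no claim about nonlinear instability.

\end{document}
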